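# Modular Fusion Categories of Large Prime Power Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the modular fusion categories whose Frobenius–Schur exponent is a prime power and is at least the norm of the global dimension. Czenky, Plavnik and Schopieray treated the pseudounitary case. They asked whether the rank six categories $\mathcal C(\mathfrak{so}_5,9,q)_{\rm ad}$ are the only further examples, or whether these lie in an infinite family. We prove that there is no such family, and that the only other examples are the products of two Fibonacci categories with global dimension 5. We also determine the extremal spherical fusion categories of prime power exponent.

*2020 Mathematics Subject Classification.* Primary 18M20; Secondary 11R18.

## Introduction

This paper concerns two invariants of a modular fusion category $\mathcal C$. The first is the Frobenius–Schur exponent $\operatorname{FSexp}(\mathcal C)$, which is the order of the twist. The second is $\operatorname{Ndim}(\mathcal C)$, the product of the distinct Galois conjugates of the global dimension. When the exponent is a power of a prime $p$, it was shown in [CPS] that $\operatorname{FSexp}(\mathcal C)\le \operatorname{Ndim}(\mathcal C)$ for odd $p$, and that $\operatorname{FSexp}(\mathcal C)\le 4\operatorname{Ndim}(\mathcal C)$ for $p=2$.

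The categories of prime power exponent with $\operatorname{FSexp}(\mathcal C)\ge\operatorname{Ndim}(\mathcal C)$ were listed in [CPS] under the hypothesis that $\mathcal C$ is Galois conjugate to a pseudounitary category. That hypothesis makes available the structure theory of categories of prime power Frobenius–Perron dimension. It excludes the categories $\mathcal C(\mathfrak{so}_5,9,q)_{\rm ad}$, whose exponent and dimension both equal 9. The introduction of [CPS] poses the problem of showing that these are the only missing examples, or else finding them in an infinite family. We solve this problem in Theorem 5.1. The only other missing examples have dimension 5. Categories of small or prime global dimension were studied in [O], [S] and [Y], so the examples themselves are known; what is new is that there are no more.

Our method refines the counting of Galois orbits used in [CPS]. In Section 1 we split each row of the $S$-matrix according to the subfields of a cyclotomic field, and find the length of each piece. A large exponent forces a large Galois orbit, and the entries in the rows of such an orbit are very short sums of roots of unity. We compare these rows with the two rows that give the categorical and the Frobenius–Perron dimensions, neither of which has a zero entry. Section 2 treats odd primes in this way. For $p=2$ the orbits are smaller, and we also need 2-adic valuations and the action of $\mathrm{SL}_2(\mathbb Z)$. This case occupies Sections 3 and 4. The final section contains the classification and its consequence for spherical fusion categories.

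All categories are defined over $\mathbb C$.

## §1. Preliminaries

We begin by fixing notation; see [EGNO] for background. Let $\mathcal C$ be a modular fusion category with Grothendieck ring $R$, global dimension $D$ and exponent $N$. By an *object* we mean an isomorphism class of simple objects. We write $d_X$ and $\theta_X$ for the dimension and twist of $X$, and $S_{XY}=\operatorname{tr}(c_{Y,X^*}c_{X^*,Y})$.

The matrix $S$ is symmetric, its rows are orthogonal of squared length $D$, and $S_{\mathbf 1X}=d_X$ is real and nonzero. The characters of $R$ are the maps $\omega_Y(X)=S_{XY}/d_Y$, and their values are algebraic integers. By the Verlinde formula, the coefficient of $\mathbf 1$ in $z\in R\otimes\mathbb C$ is
$$D^{-1}\sum_W d_W^2\,\omega_W(z).\tag{1.1}$$
We call $\mathcal C$ *pseudounitary* if $D=\operatorname{FPdim}(\mathcal C)$.

**Proposition 1.2** [CPS, §§1, 4]. *Suppose $N$ is a power of a prime $p$ and $N\ge \operatorname{Ndim}(\mathcal C)$.*

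(i) *Either $\mathcal C$ is a Fibonacci category, or $D$ is an integer and a power of $p$. In the second case $N=D$ if $p$ is odd.*

(ii) *If all $d_X$ are positive, then $\mathcal C$ is pointed, or Fibonacci, or a product of two Ising categories, or the product of an Ising category and a pointed category of dimension $1$, $2$ or $4$.*

Until the end of Section 4 we assume that $D\in\mathbb Z$.

### Galois orbits

The entries of $S$ lie in $\mathbb Q(\zeta)$, where $\zeta=\zeta_N$ is a primitive $N$th root of unity [NS]. Each $\phi\in\Gamma=\operatorname{Gal}(\mathbb Q(\zeta)/\mathbb Q)$ permutes the objects by the rule $\phi\circ\omega_X=\omega_{\hat\phi X}$ [CG]. As $D$ is rational, there are signs $\epsilon_\phi(X)$ such that
$$\phi(S_{XY})=\epsilon_\phi(X)\,S_{\hat\phi X,Y}.\tag{1.3}$$

Let $O_X$ be the orbit of $X$. Let $E_X$ be the field of values of $\omega_X$, and let $F_X=E_X(d_X)$ be the field generated by row $X$. Then $|O_X|=[E_X:\mathbb Q]$ and $d_X^2\in E_X$. We say $X$ is *regular* if $F_X=E_X$. If $X$ is irregular, some $\phi$ multiplies all of row $X$ by $-1$. Put
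$$K=F_{\mathbf 1},\qquad r=[K:\mathbb Q]=|O_{\mathbf 1}|.$$
The objects in $O_{\mathbf 1}$ have dimension $\pm1$.

For $\alpha\in\mathbb Q(\zeta)$, let $\mathcal A(\alpha)$ be the average of the conjugates of $\alpha$. Following Cassels [C], let $\mathcal M(\alpha)=\mathcal A(|\alpha|^2)$. If $U$ is a $\mathbb Q\Gamma$-submodule of $\mathbb Q(\zeta)$, then $\alpha_U$ denotes the orthogonal projection of $\alpha$ to $U$ for the form $\mathcal A(\alpha\bar\beta)$. This projection is given by an element of $\mathbb Q\Gamma$.

By (1.3), the columns in $O_X$ contribute $|O_X|\mathcal M(S_{XW})$ to the squared length of row $W$. Since $d_W\neq0$,
$$|O_X|\,\mathcal M(S_{XW})<D\qquad\text{for } X\notin O_{\mathbf 1}.\tag{1.4}$$

**Lemma 1.5.** (i) *If $X$ is regular and $M$ is a subfield of $F_X$, then*
$$\sum_W|(S_{XW})_M|^2=D\,[M:\mathbb Q]/|O_X|.$$
*In particular, $\sum_W\mathcal A(d_W)^2=D/r$ and $r^2\le D$.*

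(ii) *Suppose $O_X\ne O_Y$ and $U$ is a simple $\mathbb Q\Gamma$-submodule of $\mathbb Q(\zeta)$. Then the vectors $((S_{XW})_U)_W$ and $((S_{YW})_U)_W$ are orthogonal, and the intersection of their supports is not a single orbit.*

*Proof.* The vector in (i) is the average of $[F_X:M]$ conjugates of row $X$. By (1.3), these are distinct rows of $S$ up to sign. This gives the formula. For $X=\mathbf 1$ and $M=\mathbb Q$, the orbit $O_{\mathbf 1}$ contributes $r$, so $r\le D/r$.

In (ii), every conjugate of the first vector is a combination of the rows in $O_X$, and the second vector is a combination of the rows in $O_Y$. Hence they are orthogonal. Suppose the supports meet in just one orbit $O_W$, and let $\alpha,\beta$ be the two entries at $W$. Then $\mathcal A(\phi(\alpha)\bar\beta)=0$ for all $\phi$. This is impossible, as the conjugates of $\alpha$ span $U$. ∎

Let $\Phi$ be the object with $\omega_\Phi=\operatorname{FPdim}$. Row $\Phi$ is real and has no zero entry, and $\operatorname{FPdim}(\mathcal C)=D/d_\Phi^2$. Let $L$ be the subfield of $K$ generated by all the $d_W^2$.

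**Lemma 1.6.** (i) *We have $L=\mathbb Q(d_\Phi^2)\subseteq E_\Phi$. If $\mathcal C$ is not pseudounitary, then $|d_\Phi|<1$ and $L\neq\mathbb Q$.*

(ii) *Suppose $\phi$ fixes $L$. Then $g=\hat\phi\mathbf 1$ is invertible, and $\omega_W(g)=d_g\,\phi(d_W)/d_W$. Each of the maps*
$$W\mapsto\phi(d_W)/d_W,\qquad W\mapsto \phi(\operatorname{FPdim}W)/\operatorname{FPdim}W$$
*is a grading of $\mathcal C$ by $\{\pm1\}$.*

*Proof.* Let $\phi$ fix $d_\Phi^2$, and put $g=\hat\phi\mathbf 1$. The formula for $\omega_W(g)$ is (1.3). For $W=\Phi$ it shows that $\operatorname{FPdim}g=1$. So $\phi(d_W)/d_W$ is the double braiding of $W$ with the invertible object $g$. It is real, and hence is a grading by $\{\pm1\}$. Thus $\phi$ fixes $L$, and $L=\mathbb Q(d_\Phi^2)$.

Next, $|\phi(\operatorname{FPdim}W)|\le\operatorname{FPdim}W$ for all $W$, and $\phi$ fixes $\sum_W(\operatorname{FPdim}W)^2$. So equality holds for every $W$. The resulting signs form a grading because $\phi\circ\operatorname{FPdim}$ is a character.

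Finally, if $\mathcal C$ is not pseudounitary, then $d_\Phi^2$ is an algebraic integer strictly between $0$ and $1$. ∎

Recall that each component of a nontrivial grading by $\{\pm1\}$ has global dimension $D/2$. The next lemma is the usual block idempotent argument.

**Lemma 1.7.** *Suppose $D$ and $N$ are powers of $p$. Then $\omega_Y(X)\equiv d_X \pmod{1-\zeta}$ for all $X$ and $Y$.*

*Proof.* Let $B$ be the set of $Y$ for which $\omega_Y\equiv\omega_{\mathbf 1}$. It is stable under $\Gamma$. Let $e$ be the idempotent of $R\otimes\mathbb C$ on which $\omega_Y$ takes the value $1$ exactly for $Y\in B$. Then $De\in R$ by (1.1). Also $e$ is the identity of a local factor of $R\otimes\mathbb Z_p[\zeta]$. Hence $e\in R$. Its coefficient $D^{-1}\sum_{Y\in B}d_Y^2$ is therefore $1$, and so $B$ contains every object. ∎

### The modular representation

Let $\gamma$ be a cube root of the root of unity $D^{-1/2}\sum_W d_W^2\theta_W$. Put $s=S/\sqrt D$ and $t_X=\theta_X/\gamma$, and let $t=\operatorname{diag}(t_X)$. The matrices $s,t$ define a representation of $\mathrm{SL}_2(\mathbb Z)$, and
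$$sts=t^{-1}st^{-1},\qquad t_{\hat\phi X}=\phi^2(t_X).\tag{1.8}$$
The second identity holds for any extension of $\phi$ to $\overline{\mathbb Q}$, and is part of [DLN, Thm. II]. The same theorem states that the representation factors through $\mathrm{SL}_2(\mathbb Z/\operatorname{ord}(t))$. It also states that if $\phi$ acts as the $l$th power on roots of unity of that order, then the signed permutation matrix $G_\phi=\phi(s)s^{-1}$ is the image of $\operatorname{diag}(l,l^{-1})$.

Call $X$ *primitive* if $N$ divides the order of $t_X$. When $N$ is a prime power, primitive objects exist, because $\theta_X=t_X/t_{\mathbf 1}$. By (1.8), the stabilizer in $\Gamma$ of a primitive object consists of elements of order at most 2.

We say that $\mathcal C$ is *exceptional* if $D$ and $N$ are powers of the same prime $p$, $N\ge D$, and $\mathcal C$ is not pseudounitary. In that case $r\geq 2$ and $\Phi\notin O_{\mathbf 1}$, by Lemma 1.6.

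## §2. Odd primes

In this section $p$ is odd and $N=p^n$.

**Lemma 2.1.** *Let $\alpha\in\mathbb Z[\zeta]$ be real, with $0<\mathcal M(\alpha)<2p/(p-1)$. Then $\pm\alpha$ is $1$, or $\eta+\eta^{-1}$ for a power $\eta\ne1$ of $\zeta$, or $1+\eta+\eta^{-1}$ with $\eta$ of order $7$.*

*Proof.* We use two formulas from [C]. For $\beta=\sum_{i=0}^{p-1}a_i\zeta_p^i$ with $a_i\in\mathbb Z$,
$$(p-1)\mathcal M(\beta)=\sum_{i<j}(a_i-a_j)^2.$$
If two of the $a_i$ differ by 2 or more, this sum is at least $2p$. Otherwise $\pm\beta$ is a sum of $k<p/2$ distinct $p$th roots of unity, and the sum is $k(p-k)$. This is less than $2p$ only when $k\le2$ or $(p,k)=(7,3)$. The lemma follows for $\alpha\in\mathbb Z[\zeta_p]$. We also see that a nonzero $\beta$ is either a root of unity or has $\mathcal M(\beta)\ge3/2$.

In general, write $\alpha=\sum_{0\le k<N/p}\beta_k\zeta^k$ with $\beta_k\in\mathbb Z[\zeta_p]$. Then $\mathcal M(\alpha)=\sum_k\mathcal M(\beta_k)<3$. The terms with $k\neq0$ occur in complex conjugate pairs. So if $\alpha\notin\mathbb Z[\zeta_p]$, there are exactly two nonzero terms, and they are roots of unity. ∎

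**Theorem 2.2.** *If $\mathcal C$ is exceptional and $p$ is odd, then $D=5$ or $D=9$.*

*Proof.* We have $N=D$ by Proposition 1.2. Let $u=D(p-1)/2p$ be the degree of $\mathbb Q(\zeta)^+$. If $r=u$, then $2\le u$ and $u^2\le D$, so $D$ is $5$ or $9$. Assume instead that $r$ is a proper divisor of $u$. Then $D\ne7$. Let $Y$ be primitive, so that $E_Y\supseteq\mathbb Q(\zeta)^+$.

By (1.4), Lemma 2.1 applies to the dimension of any object whose orbit has size at least $u$. If such a dimension is irrational, its value of $\mathcal M$ is at least $3/2$, and at least $2$ when $p=3$. Now $D/u\le5/2$ for $p\ge5$, and $D/u=3$ for $p=3$. So if there were $2u$ such objects, they would all have dimension $\pm1$. This contradicts $\sum_W\mathcal A(d_W)^2=D/r<2u$. Hence $|O_Y|=u$, every other orbit is smaller, and $F_Y=\mathbb Q(\zeta)^+$.

Lemma 2.1 applies to every nonzero entry of row $Y$. These entries generate $F_Y$, so some $S_{YW}$ equals $\pm(\eta+\eta^{-1})$ with $\eta$ of order $N$. This number is congruent to $\pm2$ modulo $1-\zeta$, so it is not conjugate to its negative. Thus $W$ is regular and $|O_W|\ge u$, whence $W\in O_Y$. By Lemma 1.7,
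$$d_Y^2\equiv S_{YY}\equiv\pm2\pmod{1-\zeta}.$$
If $d_Y=\pm1$, this forces $p=3$. Then $r\ge3$, and $O_Y$ and $\mathbf 1$ together contribute more than $D/r$ to $\sum_W\mathcal A(d_W)^2$. Therefore $d_Y$ is irrational.

By Lemma 2.1, $d_Y$ and $d_Y^2$ each generate a field $M=\mathbb Q(\zeta_{p^j})^+$. Put $M'=\mathbb Q(\zeta_{p^{j-1}})^+$. The value of $\mathcal M(d_Y-(d_Y)_{M'})$ is $2$ when $j\geq2$, and $2p(p-3)/(p-1)^2$ when $j=1$. In both cases $O_Y$ contributes $D(1-[M:M']^{-1})$ to the sum
$$\sum_W|(d_W)_M-(d_W)_{M'}|^2=D\,\frac{[M:\mathbb Q]-[M':\mathbb Q]}{r}.$$
It follows that $K=M$, and that $d_W\in M'$ for all $W\notin O_Y$. Since $L\not\subseteq M'$, Lemma 1.6(i) gives $\Phi\in O_Y$. By Lemma 1.6(ii), the cyclic group $\operatorname{Gal}(E_Y/L)$ then has order at most $2$. But $[E_Y:K]=p^{n-j}\ge3$, a contradiction. ∎

## §3. The prime 2: the field of dimensions

Throughout Sections 3 and 4 we suppose that $\mathcal C$ is exceptional and $p=2$. Our aim is to reach a contradiction. As $K\ne\mathbb Q$, we have $N\ge8$. So we may choose $\gamma$ to be a power of $\zeta$, and then $t$ has order $N$.

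### Levels

Let $v$ be the valuation of $\mathbb Q(\zeta)$ with $v(2)=1$. For $j$ a power of $2$, let $K_j$ be the real subfield of degree $j$. Put $U_1=\mathbb Q$, and for $j\geq2$ let $U_j$ be the orthogonal complement of $K_{j/2}$ in $K_j$. Each $U_j$ is a simple $\mathbb Q\Gamma$-module.

For $j\geq 2$, the *cosines of level $j$* are the numbers $2\cos(k\pi/2j)$ with $k$ odd. They form one Galois orbit and have valuation $1/j$. Those with $0<k<j$ are an orthogonal basis of $U_j$. Every real $\alpha\in\mathbb Z[\zeta]$ is an integral combination of $1$ and these bases. Let $n_j(\alpha)$ be the sum of the squares of its coefficients of level $j$. Then
$$\mathcal M(\alpha)=\mathcal A(\alpha)^2+2\sum_{j\ge2}n_j(\alpha).$$

A nonzero element of $U_j$, $j\geq2$, has valuation an odd multiple of $1/j$. Hence $v(\alpha)$ is the least valuation of a component of $\alpha$, and it determines the level of that component. The component of level $j$ has valuation exactly $1/j$ if and only if $n_j(\alpha)$ is odd. Also, $v(\alpha)=0$ if and only if $\mathcal A(\alpha)$ is odd.

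The last statement holds for the integers of any subfield not containing $\sqrt{-1}$. Indeed, such an integer is fixed by some $\zeta\mapsto\zeta^l$ with $l\equiv3\pmod4$. So its nonconstant terms in the basis $1,\zeta,\dots,\zeta^{N/2-1}$ fall into orbits of even size.

If $X$ is regular with a real row and $2\le j\le|O_X|$, then Lemma 1.5 gives
$$\sum_W\mathcal A(S_{XW})^2=\frac D{|O_X|},\qquad \sum_Wn_j(S_{XW})=\frac{jD}{4|O_X|}.\tag{3.1}$$
We say that a set of objects *exhausts* level $j$ of row $X$ if it accounts for the whole of the second sum.

Call $X$ *odd* if $v(d_X)=0$, and *even* otherwise. By Lemma 1.7,
$$v(S_{XY})=v(d_Y)\ \text{ if $X$ is odd},\qquad v(S_{XY})>v(d_Y)\ \text{ if $X$ is even}.\tag{3.2}$$

**Lemma 3.3.** (i) *If $X$ is irregular, all real entries of row $X$ lie in a single $U_j$ with $j\ge2$. In particular, odd objects are regular.*

(ii) *If $X$ is odd and $\sqrt{-1}\notin F_X$, there are at most $D/|O_X|$ odd objects.*

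(iii) *We have $[K:L]\le2$ and $[F_\Phi:L]\le2$. Suppose $L\ne K$. Then $F_\Phi\subseteq K$, and each $d_W$ lies in $L$ or in $U_r$. Moreover, there is an invertible object $g$ such that, up to an overall sign, row $g\otimes X$ is row $X$ with the entries negated in those columns $W$ for which $d_W\in U_r$.*

*Proof.* An automorphism that negates a nonzero element of $U_j$ restricts to the involution of $K_j$, and this happens for at most one $j$. This proves (i). In (ii), $\mathcal A(S_{XW})$ is odd for every odd $W$, and Lemma 1.5(i) applies. Part (iii) follows from Lemma 1.6, because the real subfields are cyclic and form a chain. ∎

**Lemma 3.4.** *Let $Y$ be even and regular, with a real row and $|O_Y|\ge D/8$. Then $|O_Y|=D/8$. The objects $W$ with $\mathcal A(S_{YW})\ne0$ form an orbit $O_P$ of size two, and $d_P$ is an odd multiple of $\sqrt2$.*

*Proof.* The integers $\mathcal A(S_{YW})$ are even, and their squares sum to $D/|O_Y|\le8$. So one or two of them equal $\pm2$, and the others vanish. Also $\mathcal A(d_Y)=0$, for otherwise $O_Y$ and $\mathbf 1$ would contribute more than $D/2$ to $\sum_W\mathcal A(d_W)^2$.

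Let $\mathcal A(S_{YP})=\pm2$. Then $P$ is regular, $[F_P:\mathbb Q]\le2$, and $v(d_P)<v(S_{YP})\le1$. If $F_P\ne K_2$, then $S_{YP}=\pm2$ and $d_P$ is an odd integer. This gives $v(d_Y)=1$, contrary to $\mathcal A(d_Y)=0$. Thus $F_P=K_2$, and $O_P$ is the whole support. Lemma 1.5(ii) for the rows $Y$ and $\mathbf 1$ shows that $\mathcal A(d_P)=0$, and the lemma follows. ∎

### A bound on the degree of $K$

**Proposition 3.5.** *We have $r<D/8$.*

*Proof.* Suppose not, and put $\kappa=D/r$. Then $r\le\kappa\le8$, and
$$\sum_W\mathcal A(d_W)^2=\kappa,\qquad\sum_Wn_2(d_W)=\kappa/2.\tag{3.6}$$
Let $\mathcal X=O_\Phi$ if $L=K$, and $\mathcal X=O_\Phi\cup(g\otimes O_\Phi)$ otherwise. The rows in $O_\Phi$ have no zero entry, so $g$ fixes none of these objects. Hence $|\mathcal X|\ge r$. The dimensions in $\mathcal X$ are conjugates of $\pm d_\Phi$.

*Case 1: $\Phi$ is even.* By (3.6), $\mathcal A(d_\Phi)=0$. As $d_\Phi^2$ is irrational, $d_\Phi\notin K_2$ and $r\ge4$. Moreover $n_r(d_\Phi)\ne0$. For if $r=8$ and $d_\Phi\in K_4$, then $d_\Phi^2$ can generate $L$ only if $n_2(d_\Phi)\ne0$, which (3.6) forbids.

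Suppose first that $\Phi$ is regular. Then $|O_\Phi|\ge r$, and Lemma 3.4 applies with $Y=\Phi$. So $\kappa=8$, and by (3.6) there are exactly two objects $Z\notin O_P$ with $n_2(d_Z)\ne0$. For such a $Z$ we have $|O_Z|\le2$. Hence $d_Z$ and $S_{\Phi Z}$ lie in $K_2$, by Lemma 3.3(i) if $Z$ is irregular. Lemma 3.4 and (1.4) now give $S_{\Phi Z}=\pm\sqrt2$. By (3.2), $Z$ is odd and $v(d_\Phi)=1/2$. Then $n_2(d_\Phi)\ne0$, and $O_\Phi\cup O_P$ violates (3.6).

Suppose next that $\Phi$ is irregular. Then row $\Phi$ lies in $U_r$,ct and $L\ne K$. Every $W$ with $d_W\in L$ is therefore regular with $|O_W|\ge r$. By (3.6), $r=4$, $D=32$, and there are eight odd objects. We have $\mathcal M(S_{\Phi W})\ge2$ for odd $W$, and $\mathcal M(S_{\Phi W})\ge4$ for even $W$ by (3.2). So the only even objects are the four in $\mathcal X$. They exhaust level $4$ of row $\mathbf 1$, and thus $\mathcal M(d_\Phi)=4$. But then row $\Phi$ has squared length at least $16+8+16>D$.

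In the remaining cases $\Phi$ is odd. Then (3.6) gives $\mathcal A(d_\Phi)=\pm1$ and $2r\le\kappa$. So $(D,r)$ is $(8,2)$, $(16,2)$ or $(32,4)$.

*Case 2: $\Phi$ is odd and $L=K_2$.* Put $\delta=1+\sqrt2$. By (3.6) and Lemma 1.6, $|d_\Phi|=\delta^{-1}$. The entry $S_{\Phi\Phi}$ has an odd rational part and its square lies in $L$. So $S_{\Phi\Phi}=a+b\sqrt2$ with $a$ odd. Counting the columns $O_{\mathbf 1}\cup\mathcal X$ in (3.1) for row $\Phi$ gives $|a|=1$ and $|b|\le1$. If $b\ne0$, some object of $O_\Phi$ would have Frobenius–Perron dimension $1$, although its dimension is irrational. Thus $S_{\Phi\Phi}=\pm1$, and all objects of $\mathcal X$ have Frobenius–Perron dimension $\delta$.

We claim that if $d_Z=\operatorname{FPdim}Z\in K_2$, then $d_Z$ is $1$ or $\delta$. This is clear for $Z\in O_{\mathbf 1}\cup\mathcal X$. By (3.6), another such $Z$ can exist only if $(D,r)=(16,2)$. Then $\omega_Z(\Phi)=\pm\delta^{-1}$, so $|O_Z|\ge2$. By (3.1) for the rows $\mathbf 1$ and $\Phi$, the coefficients of both $d_Z$ and $d_Z\delta^{-1}$ have absolute value at most $1$. The claim follows.

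Take $X\in O_\Phi$ with $|d_X|=\delta$. It is self-dual, and the claim applies to each summand of $X\otimes X$. Hence
$$X\otimes X=\mathbf 1\oplus Z_1\oplus Z_2,\qquad d_{Z_1}=d_{Z_2}=\delta.$$
The balancing equation $\theta_X^2S_{XX}=1+\delta(\theta_{Z_1}+\theta_{Z_2})$ shows that $Z_1\ne Z_2$. By (3.6), at most two objects have dimension $\pm\delta$. So we may take $Z_1=X$, and the four objects of dimension $\pm\delta^{\pm1}$ exhaust level $2$ of row $\mathbf 1$.

The claim also applies to the summands of $X\otimes Z_2$. So one of them is an invertible object $h\ne\mathbf 1$ with $d_h=1$, and
$$X\otimes X=\mathbf 1\oplus X\oplus(h\otimes X).\tag{3.7}$$
Since $h\otimes X$ is self-dual, $h\otimes h$ fixes $X$, and so $h\otimes h=\mathbf 1$.

Now let $X\in O_\Phi$ have $|d_X|=\delta^{-1}$. The same reasoning in a Galois conjugate of $\mathcal C$ shows that $X\otimes X$ is the sum of $\mathbf 1$ and the two objects of dimension $\pm\delta^{-1}$. These must be $X$ and $h\otimes X$. Thus (3.7) holds on all of $O_\Phi$.

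If $\omega_W(h)=-1$, then (3.7) gives $S_{XW}^2=d_W^2$ for all $X\in O_\Phi$. So $d_W^2$ is rational. Level $2$ is already exhausted, so $d_W$ is rational. The squared dimensions of these $W$ sum to $D/2$, and $\mathbf 1$ is not among them. This contradicts (3.6).

*Case 3: $\Phi$ is odd, $L=K_4$ and $D=32$.* The odd objects are the eight in $O_{\mathbf 1}\cup O_\Phi$. In the rows $\mathbf 1$ and $\Phi$, the rational parts are $\pm1$ in the odd columns and $0$ elsewhere. Let $Y$ be primitive, so that $|O_Y|\ge N/8\ge4$.

Suppose $Y$ is even. Then $v(d_Y)=v(S_{\Phi Y})$, so both numbers have a nonzero component at the same level $j\in\{2,4\}$. If $j=2$, then $O_Y$ exhausts that level in both rows. If $j=4$, it is exhausted by $O_\Phi\cup O_Y$ in row $\mathbf 1$, and by $O_{\mathbf 1}\cup O_Y$ in row $\Phi$. Either way Lemma 1.5(ii) is violated.

So $N=32$, and $\mathbf 1$ or $\Phi$ is primitive. For a power $z$ of $\zeta$ and $\alpha\in K_4$, let $f(z,\alpha)$ be the average of $\phi^2(z)\phi(\alpha)$ over $\Gamma$. For $X\in\{\mathbf 1,\Phi\}$, (1.3) and (1.8) give
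$$\sum_W\phi(S_{XW})\,t_W\,S_{WX}=\sqrt D\,t_X^{-1}\phi^2(t_X^{-1})\,\phi(S_{XX}).$$
Averaging over $\phi$, we obtain
$$\pm f(t_{\mathbf 1},S_{\mathbf 1X})\pm f(t_\Phi,S_{\Phi X})=\sqrt2\,t_X^{-1}f(t_X^{-1},S_{XX}).\tag{3.8}$$

Now $f(z,1)$ equals $z$ if $z^8=1$, and $0$ otherwise. If $z$ has order $32$, then $\phi\mapsto\phi^2(z)/z$ is a faithful character of $\operatorname{Gal}(K_4/\mathbb Q)$. As $n_4(d_\Phi)\ne0$, the number $f(z,d_\Phi)$ is then a nonzero element of $z\,\mathbb Q(\zeta_{16})$. Thus (3.8) with $X=\mathbf 1$ shows that $\Phi$ is not primitive. With $X=\Phi$, it then shows that $\mathbf 1$ is not primitive either. ∎

## §4. The prime 2: large orbits

Put $u=D/8$. By Proposition 3.5, $r\le u/2$ and $D\ge32$.

Suppose $|O_Y|\ge u$. Then $E_Y\supseteq K_{u/2}\supseteq K$, so $Y$ is regular. In row $\mathbf 1$, the second sum in (3.1) equals $2u$ at level $r$, equals $u$ at level $r/2$, and is less than $u$ at lower levels. Hence $n_j(d_Y)=0$ unless $j$ is $r$ or $r/2$. If $Y$ is even, the first sum in (3.1) shows that $\mathcal A(d_Y)=0$.

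**Lemma 4.1.** *An orbit $O_Y$ of even objects with $|O_Y|\ge u$ does not exhaust level $r$ of row $\mathbf 1$.*

*Proof.* Suppose it does. Assume first that $L=K$. Then $\Phi\in O_Y$ and $d_Y\notin U_r$, so the squared dimensions in $O_Y$ sum to more than $D/2$. As $|O_Y|>r$, some $\phi$ fixes $L$ and moves $\Phi$. The second grading in Lemma 1.6(ii) is then nontrivial. It is constant on orbits, and its components have dimension $D/2$. This is a contradiction.

Assume now that $L\ne K$. Then $|O_\Phi|\le r$, so $\Phi\notin O_Y$. Hence $d_\Phi\in L$ and $\Phi$ is regular. Also $S_{\Phi Y}\in L$, by Lemma 1.5(ii). Up to sign, row $g\otimes\Phi$ is row $\Phi$ negated on $O_Y$. If $g\otimes\Phi=\hat\phi\Phi$, then $\phi$ would fix $d_\Phi^2$, and hence both $d_\Phi$ and $S_{\Phi Y}$. This is impossible. So Lemma 1.5(ii) applies to these two rows with $U=\mathbb Q$, and gives
$$2|O_Y|\,\mathcal A(S_{\Phi Y})^2=\sum_W\mathcal A(S_{\Phi W})^2=D/|O_\Phi|.$$
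The integer $\mathcal A(S_{\Phi Y})$ is even, so the left side is $0$ or at least $D$. But $|O_\Phi|\geq2$. ∎

**Lemma 4.2.** *If $|O_Y|\ge2u$, then $|O_Y|=2u$, $r=2$, $d_Y=\pm1$ and $E_Y=\mathbb Q(\zeta_{D/2})$. Consequently $N=D$, and all entries of $S$ lie in $\mathbb Q(\zeta_{N/2})$.*

*Proof.* By Lemma 4.1, $Y$ is odd. Then $|O_Y|+r\le D/r$, so $r=2$ and $|O_Y|=2u$. If $n_2(d_Y)\ne0$, then $O_Y$ exhausts level $2$ of row $\mathbf 1$ and so contains $\Phi$. This is impossible, as $|O_\Phi|\le4$. Hence $d_Y=\pm1$ by (1.4). Lemma 3.3(ii) shows that $\sqrt{-1}\in E_Y$, which determines $E_Y$.

A primitive $Y$ has $E_Y\supseteq K_{N/8}$, so $N\ge2D$ is impossible. Finally, a subfield of $\mathbb Q(\zeta)$ not contained in $\mathbb Q(\zeta_{N/2})$ has degree at least $2u$. ∎

Let $\sigma\in\Gamma$ send $\zeta$ to $\zeta^{1+N/4}$, and call $Y$ *large* if $\hat\sigma Y\ne Y$. Primitive objects are large. A large orbit has size $u$ or $2u$, and in the first case $\sqrt{-1}\notin E_Y$. If $W$ is not large, $\sigma$ fixes every entry of row $W$.

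**Lemma 4.3.** *There are at most two large orbits. If one has size $2u$, the objects of the other have dimension $\pm\sqrt2$.*

*Proof.* Let $r=2$. An even large object has dimension $\pm\sqrt2$. Two such orbits would exhaust level $2$ of row $\mathbf 1$, whereas $n_2(d_\Phi)\ne0$. Two odd orbits of size $2u$ would violate (3.1). If an odd large orbit has size $u$, there are at most eight odd objects by Lemma 3.3(ii), so there is no second odd large orbit.

Let $r\ge4$. Then $u\ge8$, and all large objects are even by Lemmas 3.3(ii) and 4.2. Three large orbits would exhaust levels $r$ and $r/2$ of row $\mathbf 1$, and each of their dimensions would be a single cosine. Then $L=K_{r/2}$, so $\Phi$ is not large by Lemma 3.3(iii). Hence $d_\Phi\in K_{r/4}$, contrary to Lemma 1.6(i). ∎

**Proposition 4.4.** *Every large object $Y$ is even and has $F_Y=K_u$. If $Y$ and $W$ are both large, then $S_{YW}\in U_u$.*

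*Proof.* Put $A=t^{N/2}$, $B=sAs^{-1}$ and $G=G_\sigma$. By Lemma 4.2, $G^2=1$. Computing in $\mathrm{SL}_2(\mathbb Z/N)$, we find that $A$ and $B$ commute with each other and with all $G_\phi$, and that
$$tBt^{-1}=BAG^2=BA,\qquad GtG^{-1}=tA,\qquad Gs=sG.$$
The $(-1)$-eigenspace $V$ of $A$ is spanned by the primitive objects. On $V$, both $B$ and $G$ anticommute with $t$. So $B_{YY}=0$ for primitive $Y$, which says that
$$\sum_{W\text{ primitive}}|S_{YW}|^2=D/2.\tag{4.5}$$
Write $\alpha^-=(\alpha-\sigma\alpha)/2$. For every large $Y$, Lemma 1.5(i) gives
$$\sum_{W\text{ large}}|S_{YW}^-|^2=D/2.\tag{4.6}$$

Suppose $Y$ is primitive and $|O_Y|=2u$. If $W$ lies in another large orbit, then $S_{YW}=\pm\sqrt2\,\omega_W(Y)$, and $\mathcal M(\omega_W(Y))\le1$ by (1.4). So $\omega_W(Y)\in\{0,\pm1\}$ and $S^-_{YW}=0$. Now (4.5) and (4.6) give $\mathcal M(S_{YY})=2$. Thus $S_{YY}$ is a sum of two roots of unity, and has positive valuation. This contradicts (3.2), since $Y$ is odd. Hence $F_Y=K_u$ for every primitive $Y$.

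Next suppose that some large orbit $O'$ is not primitive. By Lemma 4.3 there is just one primitive orbit, and $t$ has distinct eigenvalues on $V$. The restriction of $GB$ to $V$ commutes with $t$ and with all $G_\phi$, so it is a scalar. Since $\mathbf 1$ is not large, both $G$ and $B$ fix the nonzero vector $(1-A)s\mathbf 1\in V$. Therefore $G=B$ on $V$.

Let $V^-$ be the $(-1)$-eigenspace of $G$. Then $V\cap V^-$ is the space on which $A=B=-1$, and this is stable under $s$. Its orthogonal complement $V'$ in $V^-$ is nonzero, lies in the span of $O'$, and is stable under $s$ and $t$. On $V'$ we have $t^{4u}=1$, and $t^u$ is a scalar by (1.8).

The conjugates of $\left(\begin{smallmatrix}1&4u\\0&1\end{smallmatrix}\right)$ generate the kernel of $\mathrm{SL}_2(\mathbb Z/8u)\to\mathrm{SL}_2(\mathbb Z/4u)$. So $V'$ is a representation of the latter group. The matrices
$$C_\pm=1+u\begin{pmatrix}\pm1&1\\-1&\mp1\end{pmatrix}$$
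are both conjugate to $\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$, so they act on $V'$ by the same scalar. As $4\mid u$, we have $C_+C_-^{-1}\equiv\operatorname{diag}(1+2u,1-2u)$ modulo $4u$. Thus $G=1$ on $V'$, which is absurd.

So all large objects are primitive. Comparing (4.5) with (4.6) shows that $S_{YW}\in U_u$ for large $Y$ and $W$. In particular $v(S_{YY})>0$, and $Y$ is even. ∎

### The row of a large object

Let $Y$ be large. By Lemma 4.1, $n_r(d_Y)\le1$, and we know that $n_{r/2}(d_Y)\le1$. So $v(d_Y)=1/j$, where $j\in\{r,r/2\}$ is the highest level occurring in $d_Y$. Lemma 3.4 supplies an orbit $O_P$ for $Y$. By (3.1) and (1.4),
$$\sum_Wn_i(S_{YW})=2i\quad(2\le i\le u),\qquad \mathcal M(S_{YW})\le6.\tag{4.7}$$

**Lemma 4.8.** (i) *Suppose $i\ge4$, an orbit $O_W$ exhausts level $i$ of row $Y$, and $n_i(S_{YW})=2$. Then the component of $S_{YW}$ in $U_i$ is $c+\psi(c)=\sqrt2\,c'$, where $c,c'$ are cosines of level $i$ and $\psi$ has order $4$ on $K_i$.*

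(ii) *Row $Y$ is nonzero on exactly one large orbit, and (i) applies to that orbit with $i=u$.*

(iii) *If $L\ne K$, $W$ is not large and $S_{YW}\ne0$, then $d_W\in L$.*

*Proof.* (i) The component is $\alpha=c+\psi(c)$ for some $\psi$ of order greater than $2$ on $K_i$. The level $i$ part of row $Y$ and its image under $\psi$ are combinations of disjoint sets of rows. So
$$0=\mathcal A(\alpha\,\psi\alpha)=2+\mathcal A(c\,\psi^2c).$$
Hence $\psi^2c=-c$, and $\psi$ has order $4$. If $c=2\cos x$, then $\psi(c)=2\cos(x\pm\pi/2)$, and the claim follows.

(ii) For large $W$ we have $v(S_{YW})>v(d_Y)>1/u$. So $n_u(S_{YW})$ is even, and (4.7) applies.

(iii) Suppose $g\otimes Y=\hat\phi Y$. Then $\phi$ acts on row $Y$ by signs, so it has order at most $2$ on $K_u$. It therefore fixes $d_Y$ and $S_{YW}$, and $d_W\in L$ by Lemma 3.3(iii). Otherwise $O_Y$ and $g\otimes O_Y$ are two large orbits with the same dimensions up to sign. They must then exhaust level $r$ of row $\mathbf 1$, and again $d_W\in L$. ∎

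**Lemma 4.9.** *We have $v(d_Y)\le1/4$ for every large $Y$.*

*Proof.* Otherwise $d_Y=\pm\sqrt2$ and $r\le4$. If $r=4$, then $O_Y$ exhausts level $2$ of row $\mathbf 1$, contrary to $n_2(d_P)\ne0$. So $r=2$.

By (3.2), $W$ is odd exactly when $n_2(S_{YW})=1$. Thus the odd objects are those of $O_{\mathbf 1}$ and of one further orbit of size two. For all four, $S_{YW}=\pm\sqrt2$. Lemma 1.5(ii) at level $2$ shows that their dimensions are rational. Therefore $\Phi$ is even, and $\mathcal M(d_\Phi)\ge6$.

For even $W$, the integer $S_{YW}/\sqrt2$ has positive valuation, so $\mathcal M(S_{YW})$ is $0$ or $4$. Row $Y$ has squared length $8u$, so there are at least $2u-2$ even objects. Each has $v(S_{\Phi W})>1/2$, and hence $\mathcal M(S_{\Phi W})\ge4$. Row $\Phi$ then has squared length at least $4(2u-2)+12>D$. ∎

In particular $u\ge8$. We now use the integrality of the fusion coefficients.

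**Lemma 4.10.** *For every $\phi\in\Gamma$,*
$$\sum_{W\text{ not large}}(S_{YW})_{U_{u/2}}\;\phi(S_{YW})\;\omega_W(Y)^2\ \in\ 4u\,\mathbb Z.$$

*Proof.* Let $\psi$ be as in Lemma 4.8(i) for $i=u$. Apply (1.1) to $(Y-\epsilon_\psi(Y)\hat\psi Y)\cdot\hat\phi Y\cdot Y^2\in R$. This gives
$$\frac1{8u}\sum_W(S_{YW}-\psi S_{YW})\,\phi(S_{YW})\,\omega_W(Y)^2\in\mathbb Z.$$

On the large orbit where row $Y$ is nonzero, the first factor is twice a cosine. The second has valuation greater than $1/2$, and so does the third, by Lemma 4.9. Their product $\beta$ is a real algebraic integer with $v(\beta)>2$. So this orbit contributes $\mathcal A(\beta)/8\in\mathbb Z$.

For $W$ not large, the first factor is $2(S_{YW})_{U_{u/2}}$. The lemma follows. ∎

**Theorem 4.11.** *There is no exceptional category with $p=2$.*

*Proof.* Let $Y$ be large, with $v(d_Y)=1/j$. We have $4\le j\le u/2$.

*Case 1: $j\le u/4$.* For $W$ not large, $S_{YW}$ lies in $K_{u/2}$ and has valuation greater than $2/u$. So $n_{u/2}(S_{YW})$ is $0$ or $2$. By (4.7), it equals $2$ on a set $\mathcal W$ of $u/2$ objects.

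Suppose all objects of $\mathcal W$ are irregular. Their dimensions then lie in $U_{u/2}$. So $r=u/2$ and $j=r/2$, and $L=K$ by Lemma 4.8(iii). Thus $\Phi$ is regular, $\Phi\notin\mathcal W$ and $|O_\Phi|\ge r$. If $\Phi$ were large, there would be only one large orbit by Lemma 4.8(ii), and $d_\Phi$ would lie in $K_{r/2}$. So $\Phi$ is not large, and $S_{Y\Phi}\in K_{r/2}$. But $O_{\mathbf 1}$ exhausts level $r/2$ of row $Y$, and each lower level is supported on fewer than $r$ objects. Hence $S_{Y\Phi}=0$, which is impossible.

Therefore $\mathcal W$ is a single orbit $O_W$ of regular objects. By (4.7), the only lower level that could occur in $S_{YW}$ is $u/4$, and $O_W$ would exhaust it. We would then have $v(S_{YW})=4/u$, and so $j=u/4$. But in that case $O_{\mathbf 1}$ also contributes to level $u/4$. Thus $S_{YW}=\sqrt2\,c$ for a cosine $c$ of level $u/2$.

By (3.2), $W$ is even, and by Lemma 1.5(ii), $d_W\in K_{u/4}$. So $v(d_W)\ge4/u$. The element
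$$\omega=\omega_W(Y)^2=2c^2/d_W^2\in K_{u/4}$$
therefore has $v(\omega)<1$.

On the other hand, Lemma 4.10 says that $\mathcal A(c\,\omega\,\phi(c))\in4\mathbb Z$ for all $\phi$. So all coefficients of $c\,\omega\in U_{u/2}$ are even. This gives $v(\omega)\ge1$, a contradiction.

*Case 2: $j=r=u/2$.* The orbit $O_{\mathbf 1}$ contributes $r$ to the sum (4.7) at level $r$. Let $O_Z$ be another orbit that contributes. If $Z$ is regular, then $|O_Z|\ge r$. If not, then $|O_Z|\ge r/2$ and $Z$ is even, so $n_r(S_{YZ})=2$. In either case $O_Z$ is the only other such orbit.

By Lemma 1.5(ii), $d_Z\in K_{r/2}$. So $Z$ is regular, $n_r(S_{YZ})=1$, and $Z$ is odd by (3.2). The odd objects are exactly those of $O_{\mathbf 1}\cup O_Z$. Hence $2r\le D/r=16$, and $r$ is $4$ or $8$.

Exactly four objects $Q$ have $n_2(S_{YQ})\ne0$. Each has $v(d_Q)<v(S_{YQ})\le1/2$, so it is regular by Lemma 3.3(i). Whether $Q$ is odd or even, it follows that $F_Q\supseteq K_4$. Thus the four objects form one orbit, and $F_Q=K_4$. By Lemma 1.5(ii),
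$$n_2(d_Q)=n_2(S_{PQ})=0.$$
If $Q$ were odd, we would have $v(S_{PQ})=v(d_P)=1/2$. So $Q$ is even, and $v(d_Q)=1/4$.

Let $r=4$. Then $d_Y$ is a single cosine, and the same holds for every large object. The odd objects contribute at least $8$ to $\sum_W\mathcal A(d_W)^2=16$. So $\mathcal A(d_Q)=0$ and $d_Q\in U_4$. Lemma 4.8(iii) now gives $L=K$. But the support of row $Y$ consists of a large orbit together with $O_{\mathbf 1}$, $O_Z$, $O_Q$ and $O_P$. All of these objects have squared dimension in $K_2$. As $\Phi$ is among them, this contradicts Lemma 1.6(i).

Let $r=8$. If $W$ is odd, then $n_4(S_{YW})=0$. Otherwise $O_W$ would exhaust level $4$ of row $Y$ while $v(S_{QW})=1/4$, contrary to Lemma 1.5(ii). So $d_Y=c$ is a cosine of level $8$, and we may choose $Z$ in its orbit with $S_{YZ}=\pm c$. Put
$$\omega=c^2(1+d_Z^{-2})\in K_4.$$
Lemma 4.10 gives $\mathcal A(c\,\omega\,\phi(c))\in8\mathbb Z$ for all $\phi$, and so $v(\omega)\ge2$. Hence $1+d_Z^2=(d_Z-1)^2+2d_Z$ has valuation greater than $1$. This forces $v(d_Z-1)=1/2$, and so $n_2(d_Z)\ne0$. Then $O_Z\cup O_P$ contributes at least $10$ to $\sum_Wn_2(d_W)=8$. This is the final contradiction. ∎

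## §5. The classification

We can now describe all the extremal categories. A *Fibonacci category* is a modular fusion category of rank two with $X\otimes X=\mathbf 1\oplus X$. Its global dimension is $(5\pm\sqrt5)/2$ and its exponent is $5$.

**Theorem 5.1.** *Let $\mathcal C$ be a modular fusion category such that $\operatorname{FSexp}(\mathcal C)$ is a prime power and $\operatorname{FSexp}(\mathcal C)\ge\operatorname{Ndim}(\mathcal C)$. Then, as a braided fusion category, $\mathcal C$ is one of the following:*

(i) *a pointed category;*

(ii) *a product of two Ising categories, or the product of an Ising category and a pointed category of dimension $1$, $2$ or $4$;*

(iii) *a Fibonacci category;*

(iv) *a product of two Fibonacci categories of different global dimensions;*

(v) *a category $\mathcal C(\mathfrak{so}_5,9,q)_{\rm ad}$, where $q^2$ is a primitive ninth root of unity.*

*In (iv) both invariants equal $5$, and in (v) both equal $9$.*

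*Proof.* By Proposition 1.2(i), we may assume that $D$ is an integer and a power of $p$.

Suppose $\mathcal C$ is pseudounitary. Its spherical structure differs from the one with positive dimensions by a grading by $\{\pm1\}$, and the twists differ by the same signs. If $p$ is odd, the grading is trivial. If $4\mid N$, the signs do not affect the exponent. In both cases Proposition 1.2(ii) applies. If $N=2$, then $D\le2$ and $\mathcal C$ is pointed.

Otherwise $\mathcal C$ is exceptional, and $D$ is $5$ or $9$ by Theorems 2.2 and 4.11. Yu [Y] has shown that a modular fusion category of global dimension $9$ is either pointed or as in (v).

The case $D=5$ is also known (see [O], [S]), and it follows quickly here. We have $r=2$, $|O_\Phi|\ge2$ and $\mathcal M(d_\Phi)\ge3/2$. So $\mathcal C$ has rank four, and $|d_\Phi|=\varphi^{-1}$, where $\varphi$ is the golden ratio. The length of row $\Phi$ gives $S_{\Phi\Phi}=\pm1$. Hence each $X\in O_\Phi$ is self-dual with $\operatorname{FPdim}X=\varphi$. Comparing dimensions shows that $X\otimes X=\mathbf 1\oplus X$. The two objects of $O_\Phi$ thus generate Fibonacci subcategories of different global dimensions. By [M, Thm. 4.2], $\mathcal C$ is their product.

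The values of the invariants are clear in (iv), and for (v) they are given in [CPS, §2]. ∎

**Corollary 5.2.** *Let $\mathcal D$ be a spherical fusion category such that $\operatorname{FSexp}(\mathcal D)$ is a prime power and equals $\operatorname{Ndim}(\mathcal D)^2$. Then, as a fusion category, $\mathcal D$ is either an Ising category or $\mathrm{Vec}_G^\omega$, where $G$ is a cyclic $p$-group and $\omega$ generates $H^3(G,\mathbb C^\times)$.*

*Proof.* The center $\mathcal Z(\mathcal D)$ has the same exponent as $\mathcal D$, and $\operatorname{Ndim}(\mathcal Z(\mathcal D))=\operatorname{Ndim}(\mathcal D)^2$. So Theorem 5.1 applies to it. Cases (iii) and (iv) are excluded because $5$ is not a square.

In case (v), only the unit object has trivial twist [CPS, §2]. But the object of $\mathcal Z(\mathcal D)$ induced from the unit of $\mathcal D$ has trivial twist, contains $\mathbf 1$ exactly once, and has dimension $\dim(\mathcal D)=3$. So (v) is excluded as well.

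Thus $\mathcal Z(\mathcal D)$ is pseudounitary, and so is $\mathcal D$. As in the proof of Theorem 5.1, passing to the positive spherical structure does not change the exponent. For that structure the statement is proved in [CPS]. ∎

**Remark 5.3.** Let $\mu(\mathcal C)$ be the geometric mean of the conjugates of the global dimension. It is shown in [CPS, §4] that $\operatorname{FSexp}(\mathcal C)\le8\mu(\mathcal C)$ when the exponent is a prime power, and it is asked there whether a constant multiple of $\mu(\mathcal C)$ suffices in general. It does not. For a prime $p\ge5$, the category $\mathcal C(\mathfrak{sl}_2,p,e^{\pi i/p})_{\rm ad}$ has exponent $p$ and dimension $p/(4\sin^2(\pi/p))$. Hence $\mu=p^{1-2/(p-1)}$. For the product of these categories over $5\le p\le x$, the ratio $\operatorname{FSexp}/\mu$ is $\prod_p p^{2/(p-1)}$, which tends to infinity with $x$.
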